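# Gap Forcing by Condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins's Gap Forcing Theorem says that after a small forcing followed by a strategically closed one, every sufficiently closed elementary embedding restricts to an embedding of the ground model. I give a short proof based on a condensation property: a set lies in the ground model exactly when its image under the collapse of a suitable elementary substructure does. This image is too small to be moved by the embedding, and the main assertion of the theorem follows in one line.

Levy and Solovay [LevSol67] showed that a forcing of size less than $\kappa$ neither creates nor destroys the measurability of $\kappa$, and that the only measures on $\kappa$ in the extension are those generated by old ones. The forcings used in the study of large cardinals are seldom so small. Many of them, however, begin with a small forcing and are highly closed from then on. Hamkins [Ham01] discovered that this is enough for the downward half of the Levy–Solovay theorem, and his result has become a standard tool for showing that an iteration creates no large cardinals.

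A forcing has a *gap* at the cardinal $\delta$ if it has the form $\mathbb P*\dot{\mathbb Q}$, where $\mathbb P$ is nontrivial, $|\mathbb P|<\delta$, and $\dot{\mathbb Q}$ is forced to be ${\le}\delta$-strategically closed. Nontriviality means that $\mathbb P$ necessarily adds a set, so that every condition has two incompatible extensions. Strategic closure refers to the game in which two players take turns building a descending sequence of conditions, the second player moving at limits. She must have a strategy that keeps the play going through stage $\delta$. An embedding $j$ is *amenable* to its domain if $j\restriction A$ belongs to the domain whenever $A$ does.

**Gap Forcing Theorem** (Hamkins). *Let $G$ be $V$-generic for a forcing with a gap at $\delta$, and let $j:V[G]\to M[j(G)]$ be an elementary embedding with critical point $\kappa>\delta$. Assume that $M[j(G)]$ is contained in $V[G]$ and is closed under $\delta$-sequences there. Then:*

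1. *$M=V\cap M[j(G)]$, and in particular $M\subseteq V$.*
2. *If $j$ is amenable to $V[G]$, then $j\restriction V$ is amenable to $V$.*
3. *If $j$ is definable in $V[G]$ from parameters, then $j\restriction V$ is definable in $V$ from names for them.*

The notation is that of [Ham01]. Thus $M=\bigcup_\alpha j(V_\alpha)$, the restriction $j\restriction V:V\to M$ is elementary, and $j(G)$ is $M$-generic. Note that $z\in V$ if and only if $j(z)\in M$, for every $z\in V[G]$. Part 1 does not require $j$ to be a class of $V[G]$. In part 3, as in the original proof, the definition may also mention the forcing and one condition.

The simplest earlier proof that I know combines Hamkins's later paper [Ham03], which isolates the approximation and cover properties, with Mitchell's proof [Mit06] of the approximation property (see also [HamJoh10]). Like the original proof, which draws on techniques of Woodin [HamWoo00], it compares $V$ with $M$ in stages. One alternates between the two models to cover each small set of ordinals by a set belonging to both. One deduces that they have the same small sets of ordinals, then that $M\subseteq V$, and then that every set of ordinals in $V\cap M[j(G)]$ lies in $M$. A further induction extends this to arbitrary sets.

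Here a single lemma, which concerns one model at a time, replaces all of these stages. For a suitable transitive collapse $\pi$, it gives the two outer equivalences in
$$x\in V\iff\pi(x)\in V\iff\pi(x)\in M\iff x\in M,$$
and the middle one holds because $j$ fixes $\pi(x)$. There is no common cover, no comparison of small sets and no reduction to sets of ordinals, and both inclusions are proved at once.

The simplification lies in that step, and I should say what is borrowed. The Key Lemma below is [Ham03, Lemma 13], and I reproduce Mitchell's argument for it. Parts 2 and 3 are derived essentially as in [Ham03]. The closest precedent for the Condensation Lemma is Usuba's work on grounds without choice [Usu19, §4]. He shows that a sufficiently closed elementary substructure meets a rank initial segment of a ground in an element of that ground. He then uses the collapse to transfer small sets between two grounds, rank by rank. I adapt the first of these steps. Substructures with his closure can have size greater than $\delta$, which the hypothesis on $M[j(G)]$ does not accommodate, so I use the union of an ordinary elementary chain of length $\delta$. This chain is all that remains of Hamkins's alternation. Applying the collapse directly to an arbitrary set is what removes the other stages.

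Now fix the hypotheses of the theorem. Write $G=g*H\subseteq\mathbb P*\dot{\mathbb Q}$ and let $\gamma=|\mathbb P|$. The hypotheses survive lowering $\delta$ to $(\gamma^+)^V$, so assume that $\delta=(\gamma^+)^V$. Call a set *small* if it injects into $\gamma$. This is meant in $V[G]$ unless another model is named.

**Key Lemma 1.** *Suppose that $A\in V[G]$ and $A\subseteq V$.*

*(a) If $A$ is small, then $A\subseteq b$ for some $b\in V$ that is small in $V$.*

*(b) If $A\notin V$, then $A\cap b\notin V$ for some $b\in V$ that is small in $V$.*

**Proof.** For (a), we may assume that $A$ is the range of a function $f$ on $\gamma$. Strategic closure puts $f$ in $V[g]$, so it has a $\mathbb P$-name $\dot f$. Let $b$ be the set of $y$ such that $p\Vdash\dot f(\check\alpha)=\check y$ for some $p\in\mathbb P$ and $\alpha<\gamma$. Each pair $p,\alpha$ contributes at most one $y$, so $b$ is small in $V$.

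For (b), let $\langle p^*,\dot q^*\rangle$ be any condition forcing that $\dot A$ is a subset of $V$ but not an element of $V$. By density, it suffices to extend it to a condition forcing the conclusion. Say that a name $\dot q$ for an element of $\dot{\mathbb Q}$ *splits at* $p$ if there are $p_0,p_1\le p$ and $y$ with
$$\langle p_0,\dot q\rangle\Vdash\check y\in\dot A\qquad\text{and}\qquad\langle p_1,\dot q\rangle\Vdash\check y\notin\dot A.$$

Any name $\dot q$ forced to be below $\dot q^*$ can be strengthened to split at a given $p\le p^*$. Indeed, take incompatible $p_0,p_1\le p$. Since $\langle p_0,\dot q\rangle$ forces that $\dot A$ is new, it leaves some statement $\check y\in\dot A$ undecided. Extend $\langle p_1,\dot q\rangle$ to $\langle p_1',\dot q_1\rangle$ deciding this statement, and extend $\langle p_0,\dot q\rangle$ to $\langle p_0',\dot q_0\rangle$ deciding it the other way. The name that equals $\dot q_0$ below $p_0'$, equals $\dot q_1$ below $p_1'$, and equals $\dot q$ elsewhere is as required.

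Working in $V$, build names for a play of the game below $\dot q^*$ in which the second player follows a fixed name for her strategy. The first player devotes one of his first $\gamma$ moves to each $p\le p^*$, playing a name that splits at $p$, with witness $y_p$. Let $\dot q$ name the move at stage $\gamma$, which is forced to be below all earlier moves, and let $b=\{y_p\mid p\le p^*\}$.

Suppose that some $\langle p,\dot r\rangle\le\langle p^*,\dot q\rangle$ forces $\dot A\cap\check b=\check a$, where $a\in V$. Then it decides $\check y_p\in\dot A$. But $p$ forces $\dot r$ to be below the move that splits at $p$. So for the corresponding $p_0,p_1\le p$, the extensions $\langle p_0,\dot r\rangle$ and $\langle p_1,\dot r\rangle$ decide that statement in opposite ways, which is impossible. Hence $\langle p^*,\dot q\rangle$ forces that $\dot A\cap\check b$ is not in $V$. ∎

By (a), small subsets of $\delta$ are bounded, so $\delta$ remains regular in $V[G]$. By elementarity, $M[j(G)]$ is an extension of $M$ by a forcing with a gap at $\delta$ whose first factor has size $\gamma$, so the Key Lemma holds for this extension too. From now on, let $W$ be either $V$ or $M$, and let $\overline W$ be $V[G]$ or $M[j(G)]$ accordingly. In either case, a subset of $W$ that has size at most $\delta$ in $V[G]$ belongs to $\overline W$, and if it is small then it is small in $\overline W$.

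Work in $V[G]$, and let $\theta>\delta$ have cofinality at least $\delta$. Let $\mathfrak A$ be the structure $\langle V[G]_\theta,\in\rangle$ with finitely many added predicates. Call $X\prec\mathfrak A$ *internally unbounded* if $|X|=\delta$, $\delta\subseteq X$, and every small subset of $X$ is contained in a small element of $X$. Every element of $\mathfrak A$ belongs to such an $X$: take the union of an increasing chain $\langle X_\alpha\mid\alpha<\delta\rangle$ of small elementary substructures, with the given element in $X_0$ and with $\alpha,X_\alpha\in X_{\alpha+1}$. Each small element of $X$ is also a subset of $X$, since, if nonempty, it is the range of a function on $\gamma$ that belongs to $X$.

**Condensation Lemma 2.** *Let $X\prec\langle V[G]_\theta,\in,W_\theta\rangle$ be internally unbounded, with collapsing map $\pi$. For every $x\in X\cap\overline W$,*
$$x\in W\iff\pi(x)\in W.$$

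**Proof.** Let $Y=X\cap W$. If the Key Lemma for $W$ is applied to a set $A\in X$, the resulting small set can be cut down to have rank less than $\theta$. By elementarity it can therefore be chosen in $Y$, and then it is also a subset of $Y$.

I claim that $Y\in W$. Since $Y$ has size at most $\delta$, it lies in $\overline W$. By (b), it is enough to show that $Y\cap b\in W$ for each small $b\in W$. Choose a small $a\in X$ with $Y\cap b\subseteq a$. By (a), there is a small $c\in Y$ with $a\cap W\subseteq c$. Then $Y\cap b\subseteq c\subseteq Y$, so $Y\cap b=c\cap b\in W$. This proves the claim.

Since $W$ is transitive, $\pi(y)=\{\pi(z)\mid z\in y\cap Y\}$ for all $y\in Y$. This recursion can be carried out in $W$, so $\pi\restriction Y\in W$. In particular, $x\in W$ implies $\pi(x)\in W$.

For the converse, use $\in$-induction on $x$, and suppose that $\pi(x)\in W$. Every $y\in x\cap X$ has $\pi(y)\in W$, and hence lies in $W$. By elementarity, $x\subseteq W$. If $x\notin W$, then (b) gives a small $b\in Y$ with $x\cap b\notin W$. But $b\subseteq Y$, so
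$$x\cap b=\{y\in b\mid\pi(y)\in\pi(x)\}\in W,$$
a contradiction. ∎

The three parts of the theorem now follow in order.

**Lemma 3.** $M=V\cap M[j(G)]$.

**Proof.** Given $x\in M[j(G)]$, take a large regular $\theta$ and an internally unbounded $X\prec\langle V[G]_\theta,\in,V_\theta,M_\theta\rangle$ with $x\in X$. The set $\pi(x)$ has hereditary size at most $\delta$, so it is coded by a subset of $\delta<\kappa$, and $j$ fixes it. Thus $\pi(x)\in V$ if and only if $\pi(x)=j(\pi(x))\in M$. By the Condensation Lemma, $x\in V$ if and only if $x\in M$. ∎

**Lemma 4.** *If $j$ is amenable to $V[G]$, then $j\restriction V$ is amenable to $V$.*

**Proof.** Let $A\in V$. The function $f=j\restriction A$ lies in $V[G]$, and $f\subseteq V$ because $M\subseteq V$. Given $b$ small in $V$, let $e\in V$ enumerate, in length at most $\gamma$, the elements of $A$ that occur as first coordinates of pairs in $b$. Then $j(e)\in M\subseteq V$, and $j(e)(\alpha)=j(e(\alpha))$ for every $\alpha\in\operatorname{dom}(e)$. So
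$$f\cap b=b\cap\{\langle e(\alpha),j(e)(\alpha)\rangle\mid\alpha\in\operatorname{dom}(e)\}\in V.$$
By (b), $f\in V$. ∎

**Lemma 5.** *If $j$ is definable in $V[G]$ from $w=\dot w_G$, then $j\restriction V$ is definable in $V$ from $\dot w$ and a condition.*

**Proof.** Suppose that $\varphi(y,z,w)$ defines the relation $j(y)=z$. The conditions form a set, so in $V$ there is a $\theta$ such that any condition leaving some statement $\varphi(\check y,\check z,\dot w)$ undecided does so for some $y,z\in V_\theta$. A definable embedding is amenable, so $E=j\cap(V_\theta\times V_\theta)$ lies in $V$ by Lemma 4. Choose $r\in G$ forcing that $\check E$ is the set of pairs from $\check V_\theta$ satisfying $\varphi(\cdot,\cdot,\dot w)$. Then $r$ decides $\varphi(\check y,\check z,\dot w)$ for all $y,z\in V_\theta$, and hence for all $y,z\in V$. Since $j$ maps $V$ into $V$, its restriction is defined by $r\Vdash\varphi(\check y,\check z,\dot w)$. ∎

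The Gap Forcing Theorem is now proved in full. Its applications in [Ham01] go through as before, and I include a sample.

**Corollary 6** (Hamkins). *If $\kappa$ is measurable or $\lambda$-supercompact after a forcing with a gap below $\kappa$, then it has the same property in $V$. Moreover, $\mu\cap V\in V$ for every measure $\mu$ on $\kappa$ in the extension.*

**Proof.** The relevant ultrapower embeddings $j$ are definable in $V[G]$ and have targets closed under $\kappa$-sequences, so the theorem applies to them. If $j$ is the ultrapower by $\mu$, then
$$\mu\cap V=\{A\in P(\kappa)^V\mid[\mathrm{id}]_\mu\in j(A)\}.$$
This belongs to $V$ by Lemma 4, and it is a measure there. If $j$ witnesses $\lambda$-supercompactness, then each $\lambda$-sequence in $V$ of elements of $M$ lies in $V\cap M[j(G)]=M$. So the definable embedding $j\restriction V$ witnesses $\lambda$-supercompactness in $V$. ∎

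Finally, the case $W=V$ of the Condensation Lemma makes no use of $j$. It therefore also yields the theorem of Laver [Lav07] and Woodin that a ground model is definable in its forcing extensions, with an explicit formula. Any nontrivial set forcing is covered, since $\dot{\mathbb Q}$ may be trivial.

**Observation 7.** *In $V[G]$, let $S$ be the set of elements of $V$ of hereditary size at most $\delta$. Then $x\in V$ if and only if there are a regular $\theta>\delta$ with $x\in V[G]_\theta$ and a set $R\subseteq V[G]_\theta$ such that $\pi(x)\in S$ whenever $\pi$ collapses an internally unbounded $X\prec\langle V[G]_\theta,\in,R\rangle$ with $x\in X$.*

**Proof.** If $x\in V$, take $\theta$ large and $R=V_\theta$, and apply the Condensation Lemma. Conversely, given $\theta$ and $R$, choose an internally unbounded $X\prec\langle V[G]_\theta,\in,R,V_\theta\rangle$ with $x\in X$. Then $\pi(x)\in S\subseteq V$, so $x\in V$ by the same lemma. ∎
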